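\documentclass{llncs}
\usepackage{amsmath}

\newcommand{\MTS}{\textsc{MinTotalSwitches}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dW}{\mathsf{W}}

\begin{document}

\title{Minimizing Switches without Listing the Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
In a cased drawing one edge passes over the other at every crossing, and an edge switches when it changes from over to under or back. Eppstein, van Kreveld, Mumford, and Speckmann showed how to minimize the number of switches in $O(qk+q^{5/2}\log^{3/2}k)$ time for a straight-line drawing with $k$ crossings and $q$ odd faces. We remove the dependence on $k$. For a drawing with $m$ edges our algorithm takes $O((m+q)^{3/2}\log^3m)$ expected time, and near-linear time if $q$ is polylogarithmic. Some drawings need $\Omega((m+q)^{3/2})$ switches, so the exponent is optimal for algorithms that list them. We also prove that the problem is NP-hard if the edges must be stacked in one global order, a case that those authors left open.
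\end{abstract}

\section{Introduction}

A crossing in a graph drawing is easier to read when one of its two edges is interrupted, so that it appears to pass underneath the other. Eppstein, van Kreveld, Mumford, and Speckmann~\cite{ekms} studied how to make these choices well. Their problem \MTS{} asks that the edges change between passing over and passing under as rarely as possible. Their algorithm works on the arrangement of the edges, which can have quadratic size. They also observed that a solution with no changes at all can be detected in near-linear time, without computing the arrangement. In this paper we show that the arrangement can be avoided in general.

\paragraph{\bfseries Definitions.}
Let $D$ be a straight-line drawing with $m$ edges and $k$ crossings. As in~\cite{ekms}, no vertex lies in the interior of an edge, no three edges share a crossing, and the casings are thin enough not to interfere. Shortening the edges infinitesimally does not affect the problem, so we regard $D$ as a set of $m$ segments with distinct endpoints. After a symbolic shear, all endpoints and crossings have different $x$-coordinates.

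The crossings cut the segments into \emph{arcs}, and an arc between two crossings is an \emph{inner arc}. A \emph{casing} selects at each crossing the segment that passes over the other. A \emph{switch} is an inner arc whose segment passes over at one end of the arc and under at the other. We specify a casing by its switches and by the state of each segment at its first crossing. Deleting segments from a casing never increases the number of switches.

The four angles at a crossing are its \emph{corners}. A face of the arrangement is \emph{odd} if it has an odd number of corners, and $q$ is the number of odd faces. These are the odd face polygons of~\cite{ekms}, with the definition spelled out for all faces, including the unbounded one and those with holes. We write $M=m+q$. Our algorithms run on a real RAM and always give a correct answer. We write \emph{w.h.p.}\ for probability at least $1-m^{-c}$, where $c$ is any desired constant.

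\paragraph{\bfseries Stacking and weaving.}
In the \emph{weaving model} every casing is allowed. In the \emph{stacking model} the casing must come from a linear order of the segments. We denote by $s$ the minimum number of switches in the weaving model.

\paragraph{\bfseries Related work.}
Eppstein et al.~\cite{ekms} solve the weaving problem in $O(qk+q^{5/2}\log^{3/2}k)$ time by matching the odd faces. Theirs is a Chinese postman problem in a planar graph, so once the arrangement is built it can also be solved in $O(k^{3/2}\log k)$ time~\cite{bar,swk}. Any method that builds the arrangement takes $\Omega(k)$ time. For the stacking model, hardness is shown in~\cite{ekms} only when triple crossings are permitted. Ganian, N\"ollenburg, and R\"oder~\cite{gnr} proved that minimizing the \emph{maximum} number of switches on an edge is NP-hard; see also~\cite{rod}.

We build on several known ideas. Grid-like regions have been handled in bulk for red--blue segment intersection~\cite{ms} and for quadrilateral meshes~\cite{egkt}. Section~\ref{sec:find} adapts the randomized incremental construction of trapezoidal maps~\cite{cs,mul,sei}. The graph in Section~\ref{sec:sparse} is modeled on the rectilinear shortest path graph of Clarkson, Kapoor, and Vaidya~\cite{ckv}, with random priorities, as in treaps~\cite{sa}, taking the place of median lines.

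\paragraph{\bfseries Results.}
Table~\ref{tbl} summarizes our results. In Section~\ref{sec:weave} we reduce the weaving problem, in $O(M\log^3m)$ expected time, to a shortest $T$-join problem in a graph of size $O(M\log m)$. The resulting running time does not involve $k$. As a function of $M$ it is optimal up to logarithmic factors, because the output can have size $\Omega(M^{3/2})$. When $k\ge m$ we have $M=O(k)$, so it exceeds neither earlier bound by more than logarithmic factors, and it can be much smaller. For example, if $k=\Theta(m^2)$ and $q=\Theta(m)$, then both earlier bounds are at least $m^3$, while ours is $O(m^{3/2}\log^3m)$. In Section~\ref{sec:stack} we prove NP-hardness in the stacking model. We end with the questions that remain.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Model & Stacking & Weaving\\
\hline
Eppstein et al.~\cite{ekms} & \emph{open} & $O(qk+q^{5/2}\log^{3/2}k)$\\
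Using~\cite{bar,swk} & & $O(m\log m+k^{3/2}\log k)$\\
This paper & NP-hard & $O(M\min\{q+1,\sqrt M\}\log^3m)$ \emph{exp.}\\
Worst-case output size & & $\Theta(M^{3/2})$\\
\hline
\end{tabular}
\medskip
\caption{Bounds for \MTS{} with $m$ edges, $k$ crossings, $q$ odd faces, and $M=m+q$.}
\label{tbl}
\end{table}

\section{Minimizing switches in the weaving model}\label{sec:weave}

We first bound the number of switches. We then show that all but $O(M)$ faces are quadrilaterals, find the exceptions, and connect them by a small graph that preserves their distances.

\subsection{The number of switches}

The dual graph $D^*$ has a vertex for each face and an edge of length one for each arc. Arcs that are not inner give loops. Let $T$ be the set of odd faces. A \emph{$T$-join} is a set of edges whose vertices of odd degree are exactly those in $T$. In a connected graph with nonnegative lengths, the length of a shortest $T$-join equals the minimum cost of a perfect matching of $T$ under shortest path distances, and the symmetric difference of the matched paths is such a join~\cite{ej}. Our first lemma restates the formulation of~\cite{ekms} in these terms.

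\begin{lemma}\label{lem:join}
A set of inner arcs is the set of switches of some casing if and only if it is a $T$-join in $D^*$. Hence $s$ is the length of a shortest $T$-join.
\end{lemma}
\begin{proof}
Fix a casing and walk around a boundary component of a face, noting whether the current segment passes over or under. This state changes at each corner and along each switch, and nowhere else. Since the walk is closed, the switches form a $T$-join.

Reversing the casing at a set $X$ of crossings toggles the inner arcs with exactly one end in $X$. These sets of arcs are the cuts of the plane graph of crossings and inner arcs. By planar duality they are the sets of inner arcs with even degree at every vertex of $D^*$. Any two $T$-joins of inner arcs differ by such a set, so all of them occur.\qed
\end{proof}

\begin{lemma}\label{lem:count}
Every drawing has $s=O(m\sqrt q)$. For all large $r$ and all $w\ge1$, there is a drawing with $m=3rw$, $q=\Theta(r^2)$, and $s=\Omega(m\sqrt q)$.
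\end{lemma}
\begin{proof}
Pick a generic point in each odd face. Any $q$ points in the plane have a spanning path that every line crosses $O(\sqrt q)$ times~\cite{cw}. Alternate edges of this path match the odd faces at total cost $O(m\sqrt q)$.

For the lower bound, start as in~\cite{ekms} with three families of $r$ parallel segments that form $\Theta(r^2)$ triangular faces. This drawing needs $\Omega(r^2)$ switches by Lemma~\ref{lem:join}. Replace each segment by $w$ very close parallel copies. The triangles survive, and apart from the $O(r^2)$ faces that correspond to old faces, all faces are quadrilaterals. So $q=\Theta(r^2)$. The new drawing splits into $w$ copies of the old one, and hence needs $\Omega(wr^2)$ switches.\qed
\end{proof}

\subsection{Finding the singular faces}\label{sec:find}

We \emph{mark} the $2m$ endpoints of $D$, and keep all of them marked when we pass to a subset $R\subseteq D$. A face of $R$ whose closure contains no marked point is a bounded convex polygon, since a shortest path inside a face can bend only at an endpoint. We call such a face \emph{regular} if it has four corners. All other faces are \emph{singular}. In particular, odd faces are singular.

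\begin{lemma}\label{lem:size}
For every $R\subseteq D$, the singular faces of $R$ have $O(M)$ corners in total.
\end{lemma}
\begin{proof}
The corners of $D$ that lie in a face $f$ of $R$ are the corners of $f$, together with pairs and quadruples from crossings that involve segments outside $R$. So every odd face of $R$ contains an odd face of $D$. Thus $R$ has at most $q$ odd faces.

Let $c(f)$ be the number of corners of $f$. If $R$ has $k_R$ crossings, then by Euler's formula it has at least $k_R-m$ faces, so $\sum_f(c(f)-4)\le4m$. Let $A$ consist of the faces with a marked point in their closure and the triangles, and let $B$ consist of the other singular faces. Then $|A|\le2m+q$, so
\[
\sum_{f\in A}c(f)+\sum_{f\in B}(c(f)-4)\le 12m+4q .
\]
Every $f\in B$ has $c(f)\ge5$, and therefore $c(f)\le5(c(f)-4)$.\qed
\end{proof}

Define a \emph{strip} to be a sequence of regular faces in which consecutive faces share a side, and the two shared sides of each middle face are opposite. The sides that run along a strip lie on two segments, its \emph{rails}, and the union of the strip is a convex quadrilateral. Consecutive regular faces along one side of a segment always form a strip with that segment as a rail.

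Let $e_1,\dots,e_m$ be the segments in uniformly random order, and let $D_r=\{e_1,\dots,e_r\}$. The words \emph{earlier} and \emph{later} refer to this order. We cut each singular face of $D_r$ into trapezoids by vertical walls from its marked points and crossings. The \emph{cells} of $D_r$ are these trapezoids and the regular faces. By Lemma~\ref{lem:size}, $D_r$ has $O(M)$ trapezoids.

\begin{lemma}\label{lem:back}
The expected number of trapezoids that occur in $D_0,\dots,D_m$ is $O(M\log m)$. W.h.p., for all points simultaneously, the cell containing the point changes $O(\log m)$ times.
\end{lemma}
\begin{proof}
We claim that each cell $\Delta$ of $D_r$ is a cell of $D_r\setminus\{e\}$ for all but $O(1)$ choices of $e$. If $\Delta$ is a regular face, only its four sides matter. If $\Delta$ is a trapezoid in a face $f$, then $e$ matters only if it is one of the $O(1)$ segments that define $\Delta$, or if deleting it merges $f$ into a regular face. In the latter case $f$ has at most five sides, and one of them lies on $e$.

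So, given $e_{r+1},\dots,e_m$, each cell of $D_r$ is new with probability $O(1/r)$. Summing over $r$ gives the first statement. A Chernoff bound gives the second for a fixed point. It suffices to consider one point in each of the $O(m^3)$ regions cut out by $D$ and the vertical lines through its endpoints and crossings.\qed
\end{proof}

\begin{lemma}\label{lem:find}
In $O(M\log^3m)$ expected time we can list the singular faces of $D$, with their corners and arcs. Afterwards, w.h.p., we can step from any crossing to the next crossing or endpoint along a segment in $O(\log^2m)$ time.
\end{lemma}
\begin{proof}
We insert $e_1,\dots,e_m$ in order and store only the trapezoids. We keep pointers between trapezoids that share a wall. For each side of each segment we also keep a balanced search tree of the trapezoids that border it.

A new segment $e=e_r$ meets the cells of $D_{r-1}$ in three ways. It crosses a trapezoid, it cuts a corner off a regular face, or it crosses a regular face from one side to the opposite side. We call the first two kinds of encounter \emph{explicit}. A maximal sequence of consecutive faces of the third kind is a strip, which we call a \emph{run}. Inserting $e$ splits the faces of a run into regular faces.

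\smallskip\noindent\emph{History.}
When a trapezoid ceases to be a cell, or a regular face loses a corner, we record the $O(1)$ new cells that cover it. For regular faces we use a dictionary keyed by the four sides. A run of $e$ with rails $a$ and $b$ is recorded as an interval of $a$, labeled $e$, in a search tree that belongs to the pair $(a,b)$ and the relevant side of $a$. We do this for both choices of $a$. The intervals in one tree do not overlap. Indeed, $e$ separates the interval from $b$ within the quadrilateral of the run, so no later face there has sides on both $a$ and $b$.

Given a regular face $F$ that existed at some time, we find the segment that destroyed it as follows. We look up $F$ in the dictionary. For each of its two pairs of opposite sides, we also look in the corresponding tree for an interval containing the side of $F$. This gives at most three segments, and the destroyer, if there is one, is among them. It is the earliest of them that crosses $F$. If none crosses $F$, then $F$ is still a face.

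We can therefore follow the cell containing a query point from $D_0$, which consists of vertical slabs, to the present in $O(\log m)$ time per change. By Lemma~\ref{lem:back}, point location takes $O(\log^2m)$ time w.h.p.

\smallskip\noindent\emph{Tracing $e$.}
Starting at the left endpoint of $e$, we repeatedly locate the cell just ahead. If the encounter is explicit, we advance to the point where $e$ leaves the cell. Otherwise a run begins, say with rails $a$ and $b$. The tree of trapezoids along $a$ gives the first singular face on this side of $a$ in the direction of travel. One exists because the endpoints of $a$ are marked. The regular faces up to that face form a strip, whose last face we find by point location.

This strip is a convex quadrilateral without marked points, so in constant time we find where $e$ leaves it. If $e$ leaves through the far end, the whole strip is the run. If it leaves through a rail, we locate the face just before the exit. There $e$ cuts off a corner, and the run ends where $e$ enters that face. Thus each run and each explicit encounter costs $O(1)$ point locations.

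\smallskip\noindent\emph{Updating.}
We divide the regular faces that lose a corner into trapezoids. We then split all explicitly encountered trapezoids along $e$, and merge the pieces whose walls have been cut short, as in the usual algorithm~\cite{sei}. A regular face would consist of three trapezoids, so we can test in constant time whether each resulting face is regular, and if so discard its trapezoids. Including the trees and the history, this takes $O(\log m)$ time per run or explicit encounter.

\smallskip\noindent\emph{Total time.}
Each explicit encounter either destroys a trapezoid or creates a triangular face, and with it a new trapezoid. Each run is followed by an explicit encounter, because $e$ ends at a marked point. By Lemma~\ref{lem:back}, the expected number of encounters and runs is $O(M\log m)$. The time is polynomial even when the bound on point location fails, so the expected total is $O(M\log^3m)$.

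The final trapezoids give the singular faces, and we sort their arcs along each segment. To step along any other arc, we locate a point beside it and read the answer from the regular face that we find.\qed
\end{proof}

\subsection{A sparse graph with the same distances}\label{sec:sparse}

From now on all faces are faces of $D$. A crossing is \emph{special} if one of its corners lies in a singular face. There are $O(M)$ special crossings, and they include the first and last crossing of every segment.

Consider a walk along a segment $c$ that starts at a crossing $p$. A crossing $x\ne p$ is a \emph{record} of the walk if the segment crossing $c$ at $x$ is earlier than all segments crossing $c$ strictly between $p$ and $x$. Records are the prefix minima of a random permutation, so w.h.p.\ each of the $4k$ walks has $O(\log m)$ records. A crossing is \emph{selected} if it is special or is a record of a walk that starts at a special crossing. W.h.p., $O(M\log m)$ crossings are selected.

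We define a graph $H$ with a vertex for each singular face and a vertex for each corner of each selected crossing. It has three kinds of edges.
\begin{itemize}
\item Each singular face is joined to its corners by edges of length zero.
\item Adjacent corners of a selected crossing are joined by an edge of length one.
\item Let $x$ and $y$ be consecutive selected crossings on a segment $c$. On each side of $c$, the corners of $x$ and $y$ that face each other are joined by an edge. Its length is the number of crossings between $x$ and $y$.
\end{itemize}
Thus in $H$ we can travel beside a segment from any selected crossing to any other, paying one for each segment that we cross.

\begin{lemma}\label{lem:dist}
Any two singular faces have the same distance in $H$ as in $D^*$.
\end{lemma}
\begin{proof}
Every edge of $H$ describes a walk of the same length in $D^*$, so distances in $H$ are not smaller. For the converse, let $f\ne g$ be singular faces. By induction on their distance, we may assume that no shortest path from $f$ to $g$ in $D^*$ visits another singular face. Take one such path.

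Suppose first that the path is straight, that is, it leaves each intermediate face opposite to where it entered. If it has one step, then $f$ and $g$ have adjacent corners at a special crossing. Otherwise it runs beside a rail from a corner of $f$ to a corner of $g$. In both cases $H$ has a path of the same length.

In general, name the sides of each intermediate face $\dN,\dE,\dS,\dW$ in clockwise order, so that a step that leaves one face through its $\dE$ side enters the next through its $\dW$ side, and so on. This labels every step with a direction.

Two consecutive perpendicular steps cross two arcs that meet at a crossing $x$. Passing on the other side of $x$ gives another shortest path. Its one new face is regular by our assumption. Naming the sides of this face to agree with its two neighbors, we see that the two steps have exchanged their labels and the segments that they cross, and nothing else has changed. So consecutive perpendicular steps can always be exchanged.

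Consecutive opposite steps would cross one arc twice, which a shortest path does not do. If opposite labels occurred anywhere, all steps between a closest such pair would be perpendicular to both, and exchanges would make the pair consecutive. Hence, after rotating the names, the path consists of $\alpha\ge1$ steps $\dE$ and $\beta\ge1$ steps $\dN$. Every ordering of these labels is realized by a shortest path. In all of these paths the $\dE$ steps cross the same segments $a_1,\dots,a_\alpha$, and the $\dN$ steps cross the same segments $b_1,\dots,b_\beta$, in these orders.

Let $b_j$ be the earliest of $b_1,\dots,b_\beta$, and consider the path
\[
\dN^{j}\,\dE^{\alpha}\,\dN^{\beta-j}.
\]
Its first part runs along a strip with east rail $a_1$. So $f$ has a corner at $a_1\cap b_1$, and $a_1$ crosses $b_1,\dots,b_j$ consecutively. Its second part runs along a strip with south rail $b_j$. Its third part, if not empty, runs along a strip with west rail $a_\alpha$. So $a_\alpha$ crosses $b_j,\dots,b_\beta$ consecutively, and $g$ has a corner at $a_\alpha\cap b_\beta$.

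The crossings $a_1\cap b_1$ and $a_\alpha\cap b_\beta$ are special. By the choice of $j$, the crossing $a_1\cap b_j$ either equals the first of them or is a record of a walk from it. The same holds for $a_\alpha\cap b_j$ and the second. All four crossings are therefore selected, and $H$ contains a path of length $\alpha+\beta$ from $f$ to $g$ beside $a_1$, $b_j$, and $a_\alpha$.\qed
\end{proof}

\begin{lemma}\label{lem:build}
The graph $H$ can be built in $O(M\log^3m)$ expected time.
\end{lemma}
\begin{proof}
Let $x=b\cap c$ be a crossing, and choose a side of $b$. The \emph{jump} from $x$ goes along $c$, to that side, until it reaches a crossing with a segment earlier than $b$ or an endpoint of $c$. Its \emph{outcome} consists of the segment reached, if any, and the number of arcs traversed. Jumps lead from each record of a walk to the next.

Let $L(b)$ consist of the crossings $b\cap c$ that are special or are records of a walk along $c$ from a special crossing. Suppose that $x=b\cap c$ is not in $L(b)$. Then the stretch of $c$ covered by a jump from $x$, including its ends, contains no special crossing $p$; otherwise $x$ would equal $p$ or be a record of the walk from $p$ towards $x$. So the jump ends at a crossing, and the faces on both sides of the stretch form strips. The other rails of these strips cross $b$ at the two neighbors of $x$, and then cross the same segments as $c$ in the same order. Hence the jump from $x$ has the same outcome as the jumps from its neighbors on $b$, to the same side.

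It follows that, once the outcomes for $L(b)$ are known, we can perform a jump from any crossing on $b$ in $O(\log m)$ time. We look up the crossing itself, or else an adjacent member of the sorted list $L(b)$.

We initialize the lists with the special crossings and with the first record of each walk from them, using Lemma~\ref{lem:find}. Each record is flagged with the direction of its walk. Then we process $b=e_m,e_{m-1},\dots,e_1$. For each $x=b\cap c$ in $L(b)$ and each side of $b$, we step to the next crossing along $c$, and keep jumping as long as the segment reached is later than $b$. This yields the outcome of the jump from $x$. If $x$ is flagged with this direction and the jump ends at a crossing, we add that crossing, with the same flag, to the list of the segment reached.

Every record after the first is produced from the list of a later segment, so $L(b)$ is complete when $b$ is processed. The intermediate jumps use only lists that have already been processed. They visit records of the walk from $x$, so w.h.p.\ there are $O(\log m)$ of them. Thus each of the $O(M\log m)$ list entries costs $O(\log^2m)$ time.

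The lists together contain exactly the selected crossings. For each selected crossing and each of its two segments, $O(\log m)$ jumps towards the left endpoint give its rank among the crossings of that segment. Differences of ranks give the edge lengths of $H$. All of these bounds hold w.h.p., and the time is always polynomial.\qed
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:reduce}
In $O(M\log^3m)$ expected time we can compute a graph $H$, with integer edge lengths between $0$ and $m$, and a set $T$ of $q$ of its vertices, such that a shortest $T$-join in $H$ has length $s$. W.h.p., $H$ has size $O(M\log m)$. A shortest $T$-join can be turned into an optimal casing in $O((M+s)\log^2m)$ further expected time.
\end{theorem}
\begin{proof}
The length of a shortest $T$-join depends only on the distances within $T$. So the first two statements follow from Lemmas~\ref{lem:join}, \ref{lem:find}, \ref{lem:dist}, and~\ref{lem:build}.

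Given a shortest join in $H$, we expand each of its edges into the arcs that it crosses, at $O(\log^2m)$ time per arc by Lemma~\ref{lem:find}. This gives $s$ arcs. Taken modulo two they form a $T$-join in $D^*$, so they are distinct inner arcs and form a shortest one.

Remove the middle third of each of these arcs. By Lemma~\ref{lem:join}, the resulting $m+s$ segments have a casing without switches, so their intersection graph is bipartite. Eppstein's algorithm~\cite{epp} finds a bipartition of $n$ segments in $O(n\log n)$ time. Letting one class pass over the other gives a casing of $D$ that switches only on the $s$ chosen arcs.\qed
\end{proof}

\begin{theorem}\label{thm:main}
For a straight-line drawing with $m$ edges and $q$ odd faces, \MTS{} in the weaving model can be solved in expected time
\[
O\bigl(M\min\{q+1,\sqrt M\}\log^3m\bigr),\qquad M=m+q,
\]
whatever the number of crossings. Every algorithm that lists the switches needs $\Omega(M^{3/2})$ time in the worst case.
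\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:reduce} together with the algorithm of Duan, Pettie, and Su~\cite{dps}. It finds a minimum weight perfect matching in a graph with $\nu$ vertices, $\mu$ edges, and integer weights at most $W$ in $O(\mu\sqrt\nu\log(\nu W))$ time.

If $q\le\sqrt M$, we run Dijkstra's algorithm in $H$ from each odd face and match the odd faces directly. This takes $O(qM\log^2m+q^{5/2}\log m)=O(qM\log^2m)$ time.

Otherwise we use the standard parity gadgets, which go back to Fisher~\cite{fis}. Split the vertices of $H$ into paths of length zero so that all degrees are at most three, with one copy of each odd face remaining in $T$. Replace each vertex $v$ by a clique with edges of length zero and with one node for each edge at $v$. Add one more node to the clique if necessary, so that its size is odd exactly when $v\in T$. Each old edge joins its two nodes. A set of old edges extends to a perfect matching, using clique edges, if and only if it is a $T$-join. The new graph has size $O(M\log m)$, so the matching takes $O(M^{3/2}\log^{5/2}m)$ time.

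By Lemma~\ref{lem:count}, $s=O(m\sqrt q)$, so producing the casing fits within the stated bound. The same lemma with $w=r$ gives drawings with $M=\Theta(r^2)$ and $s=\Omega(M^{3/2})$, which proves the lower bound.\qed
\end{proof}

\section{Minimizing switches in the stacking model}\label{sec:stack}

In this section we show that Theorem~\ref{thm:main} has no counterpart in the stacking model unless P${}={}$NP. We use bundles of parallel edges to force part of the casing, a device taken from~\cite{ekms}.

\begin{theorem}
\MTS{} is NP-hard in the stacking model, for straight-line drawings in which no three edges share a crossing.
\end{theorem}
\begin{proof}
We are given a tournament on $\{1,\dots,t\}$. Let $\phi$ be the minimum number of backward arcs in a linear order of its vertices. Computing $\phi$ is NP-hard~\cite{alon,cty}.

Choose lines $\ell_1,\dots,\ell_t$, where $\ell_i$ has slope $i$, whose crossings have distinct $x$-coordinates. Integer intercepts of polynomial size can be chosen greedily. Clip the lines to a vertical slab that has all crossings in its interior, and call the results the \emph{main segments}. Add segments $u$ and $v$ that span the slab above and below all main segments, respectively, and that cross each other to the right of the slab.

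For $i<j$, center an axis-parallel \emph{box} at $\ell_i\cap\ell_j$, with a diagonal of slope $i+\frac12$. Prolong its four sides slightly so that they cross at its corners. We make the boxes so small that they lie in the slab, have disjoint $x$-ranges, and meet none of the previous segments except their own two. Then $\ell_i$ crosses the vertical sides of the box, and $\ell_j$ crosses the horizontal sides. If the tournament has the arc $i\to j$, extend the left side upward until it crosses $u$. Otherwise extend it downward until it crosses $v$.

The \emph{scaffold} consists of $u$, $v$, and the sides of the boxes. Its intersection graph consists of the edge $uv$ and of four-cycles, each attached by a single edge. So it is connected and bipartite. Call the class of $u$ \emph{high} and the other class \emph{low}. In every box, the main segment for the tail of the tournament arc crosses two low sides, and the one for the head crosses two high sides.

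Call a casing \emph{proper} if high segments always pass over and low segments always pass under. In a proper casing the scaffold has no switches. The number of switches between two consecutive scaffold crossings on main segments is a fixed number $s_0$, which we can compute. All other switches lie inside boxes. A box contains none if the tail passes over the head, and four otherwise. Hence the best proper stacking has $s_0+4\phi$ switches.

Now replace the scaffold by $w=s_0+4t^2$ very close translates of itself. The drawing still has polynomial size and rational coordinates of polynomial length. We claim that its optimum in the stacking model is $s_0+4\phi$.

To achieve this value, stack all high segments on top, then the main segments in an optimal order, and then all low segments. Conversely, consider an optimal stacking. It has fewer than $w$ switches, so some copy of the scaffold has no switch on any of its segments. Each segment of that copy always passes over or always passes under. Since the copy is connected, these two types are its high and low classes, possibly after reversing the whole stack. Deleting the other copies leaves a proper stacking and does not increase the number of switches. So there are at least $s_0+4\phi$ of them.\qed
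\end{proof}

\section{Conclusions and Open Problems}

In the weaving model the cost of minimizing switches is governed by the numbers of edges and odd faces, and not by the number of crossings. In the stacking model the problem is NP-hard.

Our running time is tight, up to logarithmic factors, as a function of $m+q$. We have not made it tight in $m$ and $q$ separately. The lower bound from Lemma~\ref{lem:count} is $\Omega(m\sqrt q)$, and we match it up to polylogarithmic factors only when $q$ is polylogarithmic or close to $m$. The lower bound also says nothing about computing just the number $s$. In both cases the obstacle is the weighted matching step, since by Theorem~\ref{thm:reduce} everything else is near-linear in the input and output. It would also be interesting to remove the randomization, and to know how well the stacking problem can be approximated.

\begin{thebibliography}{99}

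\bibitem{alon} N.~Alon. Ranking tournaments. \emph{SIAM J. Discrete Math.}, 20:137--142, 2006.

\bibitem{bar} F.~Barahona. Planar multicommodity flows, max cut, and the Chinese postman problem. In \emph{Polyhedral Combinatorics}, DIMACS Series 1, pages 189--202, 1990.

\bibitem{cty} P.~Charbit, S.~Thomass\'e, and A.~Yeo. The minimum feedback arc set problem is NP-hard for tournaments. \emph{Combin. Probab. Comput.}, 16:1--4, 2007.

\bibitem{cw} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.}, 4:467--489, 1989.

\bibitem{ckv} K.~L. Clarkson, S.~Kapoor, and P.~M. Vaidya. Rectilinear shortest paths through polygonal obstacles in $O(n(\log n)^2)$ time. In \emph{Proc. 3rd Symp. Computational Geometry}, pages 251--257, 1987.

\bibitem{cs} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4:387--421, 1989.

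\bibitem{dps} R.~Duan, S.~Pettie, and H.-H. Su. Scaling algorithms for weighted matching in general graphs. \emph{ACM Trans. Algorithms}, 14(1), 2018. arXiv:1411.1919.

\bibitem{ej} J.~Edmonds and E.~L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Programming}, 5:88--124, 1973.

\bibitem{epp} D.~Eppstein. Testing bipartiteness of geometric intersection graphs. \emph{ACM Trans. Algorithms}, 5(2), 2009. arXiv:cs/0307023.

\bibitem{egkt} D.~Eppstein, M.~T. Goodrich, E.~Kim, and R.~Tamstorf. Motorcycle graphs: canonical quad mesh partitioning. \emph{Computer Graphics Forum}, 27(5):1477--1486, 2008.

\bibitem{ekms} D.~Eppstein, M.~van Kreveld, E.~Mumford, and B.~Speckmann. Edges and switches, tunnels and bridges. arXiv:0705.0413, 2007. Journal version in \emph{Comput. Geom.}, 42:790--802, 2009.

\bibitem{fis} M.~E. Fisher. On the dimer solution of planar Ising models. \emph{J. Math. Phys.}, 7:1776--1781, 1966.

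\bibitem{gnr} R.~Ganian, M.~N\"ollenburg, and S.~R\"oder. Minimizing switches in cased graph drawings. In \emph{Proc. 32nd Int. Symp. Graph Drawing and Network Visualization}, LIPIcs 320, pages 43:1--43:3, 2024.

\bibitem{ms} A.~Mantler and J.~Snoeyink. Intersecting red and blue line segments in optimal time and precision. In \emph{Discrete and Computational Geometry (JCDCG 2000)}, LNCS 2098, pages 244--251, 2001.

\bibitem{mul} K.~Mulmuley. A fast planar partition algorithm, I. \emph{J. Symbolic Comput.}, 10:253--280, 1990.

\bibitem{rod} S.~G. R\"oder. \emph{Minimizing Switches in Cased Graph Drawings}. Diploma thesis, TU Wien, 2025.

\bibitem{sei} R.~Seidel. A simple and fast incremental randomized algorithm for computing trapezoidal decompositions and for triangulating polygons. \emph{Comput. Geom.}, 1:51--64, 1991.

\bibitem{sa} R.~Seidel and C.~R. Aragon. Randomized search trees. \emph{Algorithmica}, 16:464--497, 1996.

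\bibitem{swk} W.-K. Shih, S.~Wu, and Y.~S. Kuo. Unifying maximum cut and minimum cut of a planar graph. \emph{IEEE Trans. Computers}, 39:694--697, 1990.

\end{thebibliography}

\end{document}
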